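# Universal Scale-Invariant Statistics of Curvature Fluctuations in Extended Semiclassical Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the extended semiclassical gravity of Pinamonti and Siemssen, a Newtonian metric perturbation $\Psi$ is driven by the stress-energy fluctuations of a massive, conformally coupled scalar field. Its power spectrum is known to become scale invariant at early times if the state is replaced by its leading singularity. We remove this truncation and extend the result to all orders. For every mass, every quasi-free Hadamard state and every flat FLRW background, each connected $n$-point function of $\Psi$ is the sum of a continuous function and a universal one, which changes by $c_n\ln(1/r)$ under a dilation by $r$. We compute all $c_n$. The coefficient $c_2$ gives the Harrison–Zel'dovich amplitude, and together the $c_n$ are the cumulants of an explicit infinitely divisible law. We also obtain the sharp bound on the full Bunch–Davies spectrum.

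## 1. Introduction

The Harrison–Zel'dovich spectrum $P(k)\propto k^{-3}$ describes a gravitational potential which receives the same variance from every logarithmic interval of scales. Inflationary cosmology usually derives it by quantizing the perturbations of the metric and the inflaton. One may instead regard the metric as a random field which responds to quantum matter. At the Gaussian level this is the programme of stochastic gravity [4].

Pinamonti and Siemssen [1] (see also [3]) proposed to match all correlation functions of the Einstein tensor with the symmetrized ones of the stress-energy tensor. A related proposal is due to Bates [5]. In [1] the resulting power spectrum was studied on de Sitter spacetime, keeping only the leading singularity of the Bunch–Davies state. This truncated spectrum tends to a multiple of $k^{-3}$ at early times and is at most sixteen times its limit. Dappiaggi and Melati [2] extended the analysis to asymptotically de Sitter backgrounds by means of a Dyson series, again working with the singular part of the state.

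Several questions remained. The truncation is motivated by small masses, although the effect is proportional to $m^4$. It was argued in [1], without proof, that every Hadamard state should behave similarly. Beyond second order, only an integral expression for the truncated bispectrum was given.

We answer these questions here. Our main result, Theorem 4.4, states that for every mass, quasi-free Hadamard state and flat FLRW background,
$$
\langle\Psi(x_1)\cdots\Psi(x_n)\rangle_c=c_n\ln\frac1{\max_{i,i'}|x_i-x_{i'}|}+\mathrm O(1),\qquad n\ge2,
$$
and that all dependence on the state and the background lies in a continuous remainder. With $\rho_0=\ln(2+\sqrt3)$ and the Legendre polynomials $P_l$, the coefficients are
$$
c_n=\Big(-\frac{m^2}{4\pi}\Big)^n\sum_{l\ge0}(2l+1)\int_0^\infty\frac{d\nu}{2\pi}\,b_l(\nu)^n\sum_{N\ge1}N^{n-1}e^{-2\pi N\nu},\tag{1.1}
$$
$$
b_l(\nu)=\int_0^{\rho_0}\sin(\nu\rho)\,P_l(3-2\cosh\rho)\,d\rho .\tag{1.2}
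$$
We also prove the early-time limit of [1, 2] without truncation and on more backgrounds. That limit fails for some Hadamard states, so universality has to be formulated at short distances.

The calculation of $c_n$ rests on the thermal character of the massless vacuum in a light cone with respect to dilations, which goes back to Buchholz [8] (see also [9]). The passage to logarithmic growth is modelled on Kac's theorem for Wiener–Hopf determinants [10]. The splitting of frequencies along timelike curves is borrowed from Fewster [11]. Probability distributions of averaged quadratic fields were studied in other settings in [6, 7].

The next section recalls the model. The third section treats the power spectrum, and the fourth the correlation functions of all orders. The last section summarizes the results and their limits.

## 2. Review: The extended semiclassical equations

Let $M=I\times\mathbb R^3$ carry the background metric $\bar g=a(\tau)^2(-d\tau^2+d\vec x^2)$, with $a$ smooth and positive, and set $8\pi G=1$. The perturbed metric is
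$$
g=a^2\big(-(1+2\Psi)\,d\tau^2+(1-2\Psi)\,d\vec x^2\big).
$$
For $S=-\bar g^{ab}G_{ab}$, linearization gives
$$
S-\langle S\rangle=-6a^{-4}(\partial_\tau^2-v^2\Delta+V)\,a^2\Psi,
$$
where $v=1/\sqrt3$, $V=2(\mathcal H'-\mathcal H^2)$ and $\mathcal H=a'/a$. On de Sitter spacetime, $a=-1/(H\tau)$ and $V=0$.

The matter field $\varphi$ is conformally coupled and has mass $m>0$, so $\chi=a\varphi$ solves $(\partial_\tau^2-\Delta+m^2a^2)\chi=0$. Given a quasi-free state $\omega$, put $\delta\chi^2={:}\chi^2{:}-\omega({:}\chi^2{:})$, which is free of renormalization ambiguities. The traced hierarchy of [1] then says that the correlation functions of $\Psi$ are the symmetrized expectation values of products of the retarded solution of
$$
(\partial_\tau^2-v^2\Delta+V)\,a^2\Psi=-\frac{m^2}{6}\,a^2\,\delta\chi^2 .\tag{2.1}
$$
We never need the background equation, so our results apply whether or not $\omega$ solves it.

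Write $\sigma=|\vec x-\vec x'|^2-(\tau-\tau'-i0)^2$. In a Hadamard state the two-point function of $\chi$ has the form
$$
\omega_\chi=\frac1{4\pi^2\sigma}+F_1\ln\sigma+F_2\tag{2.2}
$$
with smooth $F_1,F_2$ [12]. This holds on all of $M\times M$. Indeed, $M$ is a convex subset of Minkowski space, so the parametrix exists globally, and smoothness of the remainder propagates away from the diagonal.

Below, $C$ denotes constants which may change from line to line.

## 3. Power spectrum of the untruncated state

Assume that $I$ is unbounded below, that $\mathcal H\to0$ as $\tau\to-\infty$, and that at early times
$$
a'>0,\qquad \int_{-\infty}^\tau|V|<\infty,\qquad \int_{-\infty}^\tau a^2\le C\,a(\tau).\tag{3.1}
$$
This covers the backgrounds of [2], and also power-law inflation $a\propto|\tau|^{-\alpha}$ with $\alpha\geq1$. We take the vacuum with modes
$$
\chi_q=(2q)^{-1/2}e^{-iq\tau}h_q(\tau),\qquad h_q\to1,\quad h_q'\to0\quad(\tau\to-\infty).
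$$
On de Sitter spacetime this is the Bunch–Davies state. The truncation of [1] amounts to setting $h_q\equiv1$.

Fix $k>0$, and put $\kappa=vk$ and $w(s)=a(\tau-s)^2/a(\tau)^2$. Let $G$ solve $G''+(\kappa^2+V(\tau-s))G=0$ with $G(0)=0$ and $G'(0)=1$. For the loop momenta $q=|\vec q|$ and $q'=|\vec k-\vec q|$, set $p=q+q'$ and $y=q-q'$, so that $d^3q=\pi k^{-1}qq'\,dp\,dy$. Wick's theorem gives the power spectrum
$$
P(\tau,k)=\frac{m^4}{18}\int\frac{d^3q}{(2\pi)^3}\frac{|\mathcal A|^2}{4qq'}=\frac{m^4}{576\pi^2k}\int_k^\infty dp\int_{-k}^k dy\,|\mathcal A|^2,\tag{3.2}
$$
$$
\mathcal A=\int_0^\infty G(s)\,w(s)\,(h_qh_{q'})(\tau-s)\,e^{ips}\,ds .
$$

**Lemma 3.1.** *For fixed $k$ and early $\tau$, $|\mathcal A|\le C/p$ uniformly in $\tau,p,y$. For fixed $q,q'>0$, $\mathcal A\to-(p^2-\kappa^2)^{-1}$ as $\tau\to-\infty$.*

*Proof.* Since $a$ increases, $|\chi_q|^2+|\chi_q'|^2/(q^2+m^2a^2)$ decreases from its initial value $1/q$. Hence $|h_q|^2\le2$. The mode equation gives
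$$
h_q'(\tau)=-m^2\int_{-\infty}^\tau e^{2iq(\tau-\tau_1)}a^2h_q\,d\tau_1 ,
$$
so $|h_q'|\le Ca$ by (3.1). An integration by parts also gives $|h_q'|\le Ca^2/q$. As $\int w\,ds\le C/a(\tau)$,
$$
\int_0^\infty w\,|h_q'(\tau-s)|\,ds\le C\min\big(1,a(\tau)/q\big),
$$
and $a(\tau)\to0$. Moreover $w'=-2\mathcal Hw$ and $w''=(6\mathcal H^2+V)w$, with $\mathcal H$ and $V$ evaluated at $\tau-s$. Therefore $\int|w'|=1$, while $\sup|w'/w|$ and $\int|w''|$ tend to zero.

By variation of constants, $G=\sum_\pm\alpha_\pm(s)e^{\pm i\kappa s}$ with $\alpha_\pm(0)=\pm1/(2i\kappa)$ and $|\alpha_\pm'|\le|V|(|\alpha_+|+|\alpha_-|)/2\kappa$. Gronwall's inequality shows that $\int|\alpha_\pm'|\to0$. With $f_\pm=\alpha_\pm wh_qh_{q'}$ we obtain
$$
\mathcal A=\sum_\pm\frac{i}{p\pm\kappa}\Big(f_\pm(0)+\int_0^\infty e^{i(p\pm\kappa)s}f_\pm'\,ds\Big).
$$
The brackets are uniformly bounded and $p-\kappa\ge(1-v)p$, which proves the bound.

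In the last integral, the terms containing $\alpha_\pm'$, $h_q'$ or $h_{q'}'$ tend to zero. So does the term containing $w'$, after one more integration by parts. Since $f_\pm(0)\to\pm1/(2i\kappa)$, the limit follows. ∎

**Proposition 3.2.** *For every $m>0$ and every background as above,*
$$
\lim_{\tau\to-\infty}P(\tau,k)=\frac{C_*}{k^3},\qquad C_*=\frac{m^4}{128\pi^2}\Big(1-\frac{\rho_0}{\sqrt3}\Big).
$$

*Proof.* Apply dominated convergence to (3.2) and use $\int_1^\infty(3u^2-1)^{-2}du=(1-\rho_0/\sqrt3)/4$. ∎

The limiting constant printed in the arXiv version of [1] is $2C_*$. The difference is a slip in normalization: the definition of $P_0$ given there leads to the prefactor $m^4/32\pi^2$ in front of the $p$-integral, rather than $m^4/16\pi^2$. Section 4 confirms $C_*$ by an independent calculation.

**Proposition 3.3.** *In the Bunch–Davies state, $P(\tau,k)<C_*/k^3$ for all $m>0$, $\tau<0$ and $k>0$. The constant is optimal.*

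*Proof.* Here $h_q(\tau)=h(q|\tau|)$, where
$$
h(z)=\sqrt{-2iz/\pi}\;e^{-iz}K_\mu(-iz),\qquad \mu^2=\tfrac14-m^2/H^2 .
$$
The order $\mu$ is real or imaginary, with $|\operatorname{Re}\mu|<1/2$. For $z>0$, Nicholson's formula [14, Eq. 10.9.30] gives
$$
|h(z)|^2=\frac{4z}\pi\int_0^\infty\cosh(2\mu t)K_0(2z\sinh t)\,dt\le\frac{4z}\pi\int_0^\infty\cosh t\,K_0(2z\sinh t)\,dt=1 .
$$
The function $h$ is holomorphic in the upper half-plane and satisfies $h(-\bar z)=\overline{h(z)}$. It tends to $0$ at the origin and to $1$ at infinity. By the maximum principle, $|h|\le1$ on the closed upper half-plane.

Now $G=\sin(\kappa s)/\kappa$ and $w=(1+s/|\tau|)^{-2}$. Since $p>\kappa$, the integrand of $\mathcal A$ is $\mathrm O(|s|^{-2})$ in the first quadrant. Rotating the contour to $s=iu$ yields
$$
|\mathcal A|\le\int_0^\infty\frac{\sinh\kappa u}{\kappa}\,\frac{e^{-pu}}{1+u^2/\tau^2}\,du<\frac1{p^2-\kappa^2}.
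$$
Insert this into (3.2). Optimality follows from Proposition 3.2. ∎

**Proposition 3.4.** *On de Sitter spacetime there is a homogeneous, isotropic, quasi-free Hadamard state with $\lim_{\tau\to-\infty}P(\tau,k)=\infty$ for every $k>0$.*

*Proof.* Give the Bunch–Davies modes the occupation numbers $e^{-q}$. This changes $\omega_\chi$ by a smooth function. The spectrum becomes a sum of four nonnegative terms. One of them is (3.2) with $|\mathcal A|^2$ replaced by $(1+e^{-q})e^{-q'}|\tilde{\mathcal A}|^2$, where $\tilde{\mathcal A}$ arises from $\mathcal A$ by $h_{q'}\to\bar h_{q'}$ and $p\to y$.

The proof of Lemma 3.1 gives $|\tilde{\mathcal A}|\to|y^2-\kappa^2|^{-1}$ for $y\ne\pm\kappa$. This limit is not square integrable on $(-k,k)$, and Fatou's lemma applies. ∎

The divergence is a Cherenkov resonance between the particles and the slower waves of $\Psi$.

## 4. Correlation functions of all orders

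We consider two situations.

- **(A)** The scale factor and the quasi-free Hadamard state are arbitrary; the state need not have any symmetry. The source in (2.1) is multiplied by a smooth function $\zeta(\tau)$ which vanishes near the lower end of $I$. We observe in an open region $\mathcal O$ where $\zeta=1$.
- **(B)** The background is de Sitter, the state is Bunch–Davies and $\mathcal O=M$. The source acts from past infinity, as in [1]. This means that we use $\zeta(\epsilon\tau)$, with $\zeta=1$ near $0$, and let $\epsilon\to0$. All estimates below are uniform in $\epsilon$.

In (A) we may assume that $I$ is unbounded below. To arrange this, change $a$ before the support of $\zeta$ and evolve the state backwards, which preserves the Hadamard property [13].

Distances are Euclidean in the coordinates $(\tau,\vec x)$. Constants may depend on $m$, $a$, $\omega$, $\zeta$ and a compact set of observation points, but not on $n$ or on the scales introduced next.

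### 4.1. The sound cone

Let $\Psi_0$ be the retarded solution of (2.1) with $V$ omitted. Parametrize the past sound cone with vertex $x$ by
$$
\gamma_x(T,\vec e)=x+e^T(-1,v\vec e),\qquad (T,\vec e)\in\mathbb R\times S^2,
$$
and use the measure $dT\,d\vec e/4\pi$. Fix $0\le\beta\in C_0^\infty(-1,1)$ with $\int\beta=1$.

A *cell* is a pair $A=(x,j)$ with $j\in\mathbb R$. Its scale is $\lambda_A=e^j$, its domain is $\Omega_j=[j-1,j+1]\times S^2$, and its weight is
$$
g_A(T)=\beta(T-j)\,\frac{(\zeta a^2)(\tau_x-e^T)}{a^2(\tau_x)} .
$$
Kirchhoff's formula becomes
$$
\Psi_0(x)=-\frac{m^2}6\int_{\mathbb R}Q_{(x,j)}\,dj,\qquad Q_A=\int_{\Omega_j}g_A\,e^{2T}\,\delta\chi^2\circ\gamma_x .\tag{4.1}
$$

Let $U_A^+$ send a one-particle vector of $\omega$ to $e^T$ times its wave function on the cell, regarded as an element of $L^2(\Omega_j)$. Let $U_A^-$ be the complex conjugate map, and define
$$
X_{AB}^\pm=U_A^\pm(U_B^\pm)^*,\qquad M_A^{\varepsilon\varepsilon'}=(U_A^{\varepsilon})^*g_A\,U_A^{\varepsilon'} .
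$$
The kernel of $X_{AB}^+$ is $e^{T+T'}\omega_\chi(\gamma_{x_A},\gamma_{x_B})$. It is a well-defined distribution, because the conormals of the cone are spacelike while the wave front set of $\omega_\chi$ contains only null covectors. We shall see that these operators are bounded. Norms do not depend on the sign $\pm$, which we then omit.

A superscript $\flat$ denotes the same objects for the massless Minkowski vacuum $1/(4\pi^2\sigma)$, with weight $g_A^\flat=\beta(T-j)$.

### 4.2. The massless vacuum on the cone

**Lemma 4.1.** *On a whole cone, $X^{\flat\pm}$ multiplies $e^{i\nu T}$ times a spherical harmonic of degree $l$ by $s_l(\pm\nu)$, where*
$$
s_l(\nu)=\frac3{4\pi}\,\frac{b_l(\nu)}{1-e^{-2\pi\nu}} .
$$
*For $\nu\geq0$ we have $0\le s_l(\nu)\le C(1+\nu)^{-1/4}$ and $s_l(-\nu)=e^{-2\pi\nu}s_l(\nu)$. Furthermore*
$$
\sum_l(2l+1)\,b_l(\nu)^2=\int_0^{\rho_0}\frac{\sin^2\nu\rho}{\sinh\rho}\,d\rho .\tag{4.2}
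$$

*Proof.* Define $\rho\in[0,\rho_0]$ by $\vec e\cdot\vec e\,'=3-2\cosh\rho$. For two points on the same cone,
$$
\sigma=\tfrac43e^{T+T'}\Sigma,\qquad \Sigma=\cosh\rho-\cosh(T-T'+i0).
$$
So the kernel of $X^{\flat+}$ is $3/(16\pi^2\Sigma)$. Shifting the contour by $-2\pi i$ across the poles $T=\pm\rho$ gives
$$
\int_{\mathbb R}\frac{e^{-i\nu T}\,dT}{\cosh\rho-\cosh(T+i0)}=\frac{4\pi}{1-e^{-2\pi\nu}}\,\frac{\sin\nu\rho}{\sinh\rho}.
$$
The normalized measure on the sphere becomes $\sinh\rho\,d\rho$. The Funk–Hecke formula now gives $s_l$, and Parseval's identity gives (4.2). Positivity of $s_l$ is positivity of the state, and $b_l$ is odd in $\nu$.

For $0<\nu\le1$ use $|b_l|\le\nu\rho_0^2/2$. For $\nu\ge1$, (4.2) gives $(2l+1)b_l^2\le C\ln(2+\nu)$. The total variation of $P_l$ on $[-1,1]$ is at most $2l$, so integration by parts gives $|b_l|\le(2l+2)/\nu$. Multiplying these two bounds yields $|b_l|^3\le C\nu^{-1}\ln(2+\nu)$. ∎

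We measure the separation of two cells by
$$
\theta_{AB}=\frac{\min(\lambda_A,\lambda_B)}{\max(\lambda_A,\lambda_B)+|x_A-x_B|}\le1 .
$$

**Lemma 4.2.** *For all cells,*
$$
\|U_A^\flat\|\le C,\qquad\|X_{AB}^\flat\|\le C\theta_{AB}^{1/24},\qquad\|U^\flat_{(x,j)}-U^\flat_{(x',j)}\|\le C\big(|x-x'|e^{-j}\big)^{1/24}.
$$

*Proof.* The first bound follows from Lemma 4.1. For $0<\eta\le1$, define $U_A^\eta$ from $U_A^{\flat+}$ by replacing $T$ with $T+i\eta$. The imaginary part of $\gamma_x(T+i\eta,\vec e)$ is past-directed timelike, so it lies in the tube where positive-frequency solutions are holomorphic.

On the whole cone, $(U^{\flat+}-U^\eta)(U^{\flat+}-U^\eta)^*$ is the multiplier $(1-e^{-\eta\nu})^2s_l(\nu)$. Lemma 4.1 therefore gives
$$
\|U_A^{\flat+}-U_A^\eta\|\le C\eta^{1/8}.\tag{4.3}
$$

If $z$ is a real vector and $z'$ is a real multiple of $(-1,v\vec e)$, then
$$
|\sigma(z+iz')|\ge C^{-1}|z'|\,(|z'|+|z|).
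$$
To see this, boost to the rest frame of $z'$ and factorize $\sigma$. For $\lambda_A\ge\lambda_B$ it follows that the kernel of $U_A^\eta(U_B^{\flat+})^*$ is bounded by $C\eta^{-2}\theta_{AB}$. Thus $\|X_{AB}^\flat\|\le C(\eta^{1/8}+\eta^{-2}\theta_{AB})$, and we choose $\eta=\theta_{AB}^{1/3}$.

Finally, with $\lambda=e^j$, the plane wave representation gives
$$
\|U^\eta_{(x,j)}-U^\eta_{(x',j)}\|_{\rm HS}^2\le C\lambda^2|x-x'|^2\int_0^\infty q^3e^{-\eta\lambda q/C}dq\le C\eta^{-4}\frac{|x-x'|^2}{\lambda^2}.
$$
Combine this with (4.3) and take $\eta=(|x-x'|/\lambda)^{1/3}$. If $|x-x'|>\lambda$, the first bound already suffices. ∎

### 4.3. Hadamard states on the cone

Put $\xi_A=\min(1,\lambda_A^{-1/2})$. In (A) the weights vanish at large scales, and we discard those cells.

**Lemma 4.3.** *Let the vertices range over a compact subset of $M$.*

*(a) $\|U_A\|\le C$, $\|g_A\|_\infty\le C\xi_A^4$ and $\xi_A\xi_B\|X_{AB}\|\le C\theta_{AB}^{1/24}$. At fixed scales, $X_{AB}$ and $g_A$ are norm continuous in the vertices.*

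*(b) If $\lambda_A,\lambda_B\le1$, then $\|X_{AB}-X_{AB}^\flat\|\le C\min(\lambda_A,\lambda_B)$. If the compact set lies in $\mathcal O$, then also $\|g_A-g_A^\flat\|_\infty\le C\lambda_A$.*

*(c) The $N$-th singular value of $M_A^{+-}$ is at most $CN^{-3}$. The same holds for $M_A^{\flat+-}$, for all cells.*

*Proof.* The claims about $g_A$ follow from its definition.

First let $\lambda_A,\lambda_B\le\lambda_0$, for any fixed $\lambda_0$. These cells lie in a compact subset of $M$. Along a generator $t\mapsto x+t(-1,v\vec e)$, the squared distance $\sigma$ from any fixed point is a quadratic polynomial in $t$ with leading coefficient $-2/3$. Factorizing it, we find that $\ln\sigma$ has $L^4$ norm at most $C(1+|\ln\lambda|)$ on the product of the cells, where $\lambda=\max(\lambda_A,\lambda_B)$. By (2.2),
$$
\|X_{AB}-X_{AB}^\flat\|_{\rm HS}\le C\lambda_A\lambda_B(1+|\ln\lambda|)\le C\min(\lambda_A,\lambda_B)\le C\theta_{AB}.
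$$
The $L^4$ bound and convergence almost everywhere also make this difference continuous in the vertices. With Lemma 4.2, this proves (b), and (a) for these cells.

Larger cells occur only in (B). Let $\lambda_B>\lambda_0$ and $\lambda_A\le\lambda_B$. The dilation by $1/\lambda_B$ is a symmetry of the state and moves the cell $B$ into a fixed compact subset of $M$. Hence $\|U_B\|\le C$.

If $\lambda_A\le1$ and $\lambda_0$ is large, the de Sitter invariant $Z=1-\sigma/(2\tau\tau')$ is at least $2$ between the two cells. The two-point function of $\varphi$ is a multiple of ${}_2F_1(\frac32+\mu,\frac32-\mu;2;\frac{1+Z}2)$, which is bounded for $Z\ge2$. So $|\omega_\chi|\le C/\lambda_B$ there. In all cases $\|X_{AB}\|\le C\min(1,\lambda_A)$, and therefore $\xi_B\|X_{AB}\|\le C(\lambda_A/\lambda_B)^{1/2}$. This completes (a).

For (c), translate $j$ to $0$ and choose $\tilde\beta\in C_0^\infty(-1,1)$ equal to $1$ on the support of $\beta$. Identify the ends of $[-1,1]$. Let $\Pi_-$ project onto the Fourier modes $e^{i\nu T}$ with $\nu\le0$, and put $\Pi_+=1-\Pi_-$. Then
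$$
M_A^{+-}=(\Pi_-\tilde\beta U_A^+)^*\,g_AU_A^-+(\tilde\beta U_A^+)^*\,\Pi_+g_AU_A^- .\tag{4.4}
$$
By (2.2), the kernel of $\tilde\beta X_{AA}^+\tilde\beta$ has the form $f_0\Sigma^{-1}+f_1\ln\Sigma+f_2$, with the $f_i$ in a bounded subset of $C_0^\infty$. For large cells we first apply the dilation above.

The functions $\Sigma^{-1}$ and $\ln\Sigma$, and all their derivatives, are holomorphic for $0<\operatorname{Im}T<\pi$. They grow at most like a power of $1/\operatorname{Im}T$ at the real axis, uniformly in the other variables. The Fourier transform in $T$ of such a boundary value, multiplied by a test function, decays rapidly as $\nu\to-\infty$ [15, Thm. 8.1.6].

Consequently $\Pi_-\tilde\beta X_{AA}^+\tilde\beta$ has a smooth kernel on a compact manifold, with uniformly bounded derivatives. Its singular values decay faster than any power, and hence so do those of $\Pi_-\tilde\beta U_A^+$. The conjugate argument applies to $\Pi_+g_AU_A^-$, so (4.4) proves the claim. In the $\flat$ case $f_1=f_2=0$, and $f_0$ does not depend on the cell. ∎

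### 4.4. The connected correlation functions

Write $\mathbf x=(x_1,\dots,x_n)$ and $D=\max_{i,i'}|x_i-x_{i'}|$.

**Theorem 4.4.** *For each $n\ge2$ there is a continuous, translation-invariant function $\Lambda_n$ on $\{D>0\}\subset(\mathbb R^4)^n$, independent of the background, the state and $\zeta$, such that in both (A) and (B)*
$$
\langle\Psi(x_1)\cdots\Psi(x_n)\rangle_c=\Lambda_n(\mathbf x)+\mathcal R_n(\mathbf x)
$$
*as distributions on $\mathcal O^n$, with $\mathcal R_n$ continuous on all of $\mathcal O^n$. With $c_n$ given by (1.1),*
$$
\Lambda_n(r\mathbf x)=\Lambda_n(\mathbf x)+c_n\ln\frac1r,\qquad\Big|\Lambda_n(\mathbf x)-c_n\ln\frac1D\Big|\le C^nn!\,.
$$
*For points in a compact subset of $\mathcal O$, $|\mathcal R_n|\le C^nn!$. Moreover $2\pi^2c_2=C_*$.*

*Proof.* We treat the ordered connected functions and symmetrize at the end.

*Step 1: traces.* The operator $Q_A$ is quadratic on Fock space. Its number-conserving part is given by the bounded operator $M_A^{++}$, and its pair terms by the Hilbert–Schmidt operator $M_A^{+-}$. For cells $A_i=(x_i,j_i)$, Wick's theorem gives
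$$
\omega(Q_{A_1}\cdots Q_{A_n})_c=2^{n-1}\sum_\pi\operatorname{tr}Y_\pi,\qquad
Y_\pi=g_1X_{1,\pi(1)}\,g_{\pi(1)}X_{\pi(1),\pi^2(1)}\cdots X_{\pi^{n-1}(1),1}.\tag{4.5}
$$
Here $\pi$ runs over the $(n-1)!$ cycles of length $n$. The factor $X_{i,\pi(i)}$ carries the sign $+$ if $\pi(i)>i$ and $-$ otherwise.

Let $Y_\pi^\flat$ be the same product for the massless vacuum, and let $Y_\pi^\circ$ be $Y_\pi^\flat$ with all vertices moved to $x_1$. All three operators act on $L^2(\Omega_{j_1})$.

The index $n$ is entered with the sign $+$ and left with the sign $-$, so each product contains a factor $M^{+-}_{A_n}$. By Lemma 4.3(c), its $N$-th singular value is at most $C^nN^{-3}$. The same is true for the difference of two such products. If $Y$ is such a product or difference, its trace norm therefore satisfies
$$
\|Y\|_1\le\sum_N\|Y\|^{1/2}(C^nN^{-3})^{1/2}\le C^n\|Y\|^{1/2}.\tag{4.6}
$$

*Step 2: estimates.* Put $\lambda=e^{j_1}$ and $L=\sum_i|j_i-j_{\pi(i)}|$. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme scales, so that $\lambda e^{-L}\le\lambda_{\min}\le\lambda_{\max}\le\lambda e^L$. We have
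$$
\prod_i\theta_{i,\pi(i)}\le\min\big(e^{-L},\,n\lambda/D\big).
$$
The first bound is immediate. For the second, some edge of the cycle has $|x_i-x_{\pi(i)}|\ge D/n$ and contributes at most $n\lambda_{\max}/D$. The other edges form a path through all cells and contribute at most $\lambda_{\min}/\lambda_{\max}$.

Lemmas 4.2 and 4.3, with telescoping sums for the differences, give
$$
\|Y_\pi\|\le C^n\xi_{A_1}^2\prod_i\theta_{i,\pi(i)}^{1/24},\qquad \|Y_\pi^\flat\|\le C^n\prod_i\theta_{i,\pi(i)}^{1/24},
$$
$$
\|Y_\pi-Y_\pi^\flat\|\le C^n\lambda e^L,\qquad\|Y_\pi^\flat-Y_\pi^\circ\|\le C^n(De^L/\lambda)^{1/24}.
$$
Both differences are also bounded by $C^ne^{-L/24}$. Taking weighted geometric means and applying (4.6), we retain a factor $e^{-\delta L}$ in each trace norm, with a fixed $\delta>0$. Its integral over $j_2,\dots,j_n$ is at most $(2/\delta)^{n-1}$.

Define
$$
\Gamma(j_1,\mathbf x)=\Big(-\frac{m^2}6\Big)^n2^{n-1}\sum_\pi\int\operatorname{tr}Y_\pi\;dj_2\cdots dj_n ,
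$$
and likewise $\Gamma^\flat$ and $\Gamma^\circ$. After decreasing $\delta$, independently of $n$, we have
$$
\begin{aligned}
|\Gamma|&\le C^nn!\,\min(1,\lambda/D,1/\lambda)^\delta, &\qquad |\Gamma-\Gamma^\flat|&\le C^nn!\,\lambda^\delta,\\
|\Gamma^\flat|&\le C^nn!\,\min(1,\lambda/D)^\delta, & |\Gamma^\flat-\Gamma^\circ|&\le C^nn!\,(D/\lambda)^\delta .
\end{aligned}\tag{4.7}
$$
Only the estimate for $\Gamma-\Gamma^\flat$ requires the points to lie in $\mathcal O$. By Lemma 4.3(a), (4.6) and dominated convergence, $\Gamma$ is continuous in $\mathbf x$. The same holds for $\Gamma^\flat$ by Lemma 4.2.

The connected function of $\Psi_0$ equals $\int\Gamma\,dj_1$. To justify this, smear each $x_i$ with a test function and restrict each $j_i$ to a bounded interval. The identity is then (4.5) for Wick squares with smooth test functions. These test functions converge in $C_0^\infty$ as the intervals exhaust $\mathbb R$. The integrals converge by dominated convergence, since the estimates above bound them absolutely by $C^nn!(1+|\ln D|)$. The same domination allows $\epsilon\to0$ in (B).

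*Step 3: the coefficient.* Since $\int\beta(T-j)\,dj=1$, the integral of $Y_\pi^\circ$ over $j_2,\dots,j_n$ is $\beta(T-j_1)$ times the multiplier
$$
s_l(\nu)^{\,n-d(\pi)}\,s_l(-\nu)^{\,d(\pi)},\qquad d(\pi)=\#\{i:\pi(i)<i\},
$$
restricted to $\Omega_{j_1}$. The integral converges in trace norm by Step 2. As $1\le d(\pi)\le n-1$, Lemma 4.1 shows that the multiplier is integrable with respect to $\sum_l(2l+1)\int d\nu/2\pi$. Its integral is the trace, because $\int\beta=1$.

Write a cycle as $(n,i_1,\dots,i_{n-1})$. Then $d(\pi)-1$ is the number of descents of $(i_1,\dots,i_{n-1})$. Euler's identity for the descent polynomials gives
$$
(1-u)^{-n}\sum_\pi u^{d(\pi)}=\sum_{N\ge1}N^{n-1}u^N .
$$
Use this with $u=e^{-2\pi\nu}$ for $\nu>0$. Negative $\nu$ contribute equally, by the substitution $\pi\to\pi^{-1}$. We conclude that $\Gamma^\circ=c_n$.

For $n=2$, equation (4.2) and the standard integral
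$$
\int_0^\infty\frac{\sin^2\nu\rho}{\sinh^2\pi\nu}\,d\nu=\frac{\rho\coth\rho-1}{2\pi}
$$
yield
$$
c_2=\frac{m^4}{256\pi^4}\int_0^{\rho_0}\frac{\rho\coth\rho-1}{\sinh\rho}\,d\rho=\frac{m^4}{256\pi^4}\Big(1-\frac{\rho_0}{\sqrt3}\Big)=\frac{C_*}{2\pi^2}.
$$

*Step 4: the sum over scales.* Set
$$
\Lambda_n=\int\big(\Gamma^\flat-c_n1_{j>0}\big)\,dj,\qquad
\mathcal R_n^0=\int\big(\Gamma-\Gamma^\flat+c_n1_{j>0}\big)\,dj .
$$
By (4.7), the second integrand is bounded by $C^nn!\,e^{-\delta|j|}$, including where $D=0$. So $\mathcal R_n^0$ is continuous and obeys the required bound.

The first integral converges locally uniformly for $D>0$. Replacing $1_{j>0}$ by $1_{j>\ln D}$ subtracts $c_n\ln(1/D)$ from it and leaves an integral bounded by $C^nn!$. The scaling law follows from $\Gamma^\flat(j,r\mathbf x)=\Gamma^\flat(j-\ln r,\mathbf x)$. This proves the theorem for $\Psi_0$, and thus in case (B).

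*Step 5: the potential $V$.* The retarded kernel $\mathcal G_0(x,dx')$ of $\partial_\tau^2-v^2\Delta$ is a positive measure whose marginal in the time lag $t$ is $t\,dt$. In the series $\mathcal G=\sum_N\mathcal G_0(-V\mathcal G_0)^N$, the total variation of the $N$-th term has marginal at most $\|V\|_\infty^N\,t^{2N+1}dt/(2N+1)!$. Only a compact time interval matters, since $\Psi_0$ vanishes before the source is switched on. The identity $\mathcal G=\mathcal G_0-\mathcal GV\mathcal G_0$ gives
$$
\Psi(x)=\Psi_0(x)+\int\mathfrak m_x(dx')\,\Psi_0(x') .
$$
The signed measures $\mathfrak m_x$ depend weakly continuously on $x$, and the time marginal of $|\mathfrak m_x|$ has a uniformly bounded density.

The connected function of $\Psi$ thus contains $2^n-1$ further terms. In each of them some point $x_i'$ is integrated against $\mathfrak m_{x_i}$. The integrand is continuous for $D>0$. By (4.7) it is bounded by $C^nn!\,(1+|\ln|\tau_i'-\tau_{i'}'||)$ for any $i'\ne i$.

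Integrating over $x_i'$ first bounds each term by $C^nn!$. It also shows that the region $D<\eta$ contributes uniformly $\mathrm O(\eta|\ln\eta|)$. These terms are therefore continuous, and we add them to $\mathcal R_n^0$. Symmetrization preserves all the stated properties. ∎

### 4.5. Non-Gaussianities of the metric perturbation

Theorem 4.4 allows us to smear at a fixed time. For real $f\in C_0^\infty(\mathbb R^3)$, let
$$
\Psi_r(f)=\int\Psi(\tau,\vec x+r\vec z)\,f(\vec z)\,d^3z,\qquad(\tau,\vec x)\in\mathcal O .
$$

**Proposition 4.5.** *If at least one of $f_1,\dots,f_n$ has zero integral, then*
$$
\lim_{r\to0}\langle\Psi_r(f_1)\cdots\Psi_r(f_n)\rangle_c=\int\Lambda_n\big((0,\vec z_1),\dots,(0,\vec z_n)\big)\prod_if_i(\vec z_i)\,d^3z_i .
$$
*The limit is dilation invariant and independent of the state and the background. For $n=2$ its spectrum is $C_*/k^3$. In (B) the same limit is reached as $\tau\to-\infty$ at fixed $r$.*

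*Proof.* The constants $c_n\ln(1/r)$ and $\mathcal R_n(x,\dots,x)$ integrate to zero, and $\mathcal R_n$ is continuous. At equal times, rotation invariance and the scaling law give $\Lambda_2=-c_2\ln|\vec z_1-\vec z_2|+\text{const}$. Its Fourier transform away from $k=0$ is $2\pi^2c_2/k^3$. The last claim follows from the dilation invariance of the Bunch–Davies state. ∎

Thus the bispectrum and all higher spectra have universal scale-invariant limits in the sense of distributions. The theorem also determines the law of the coarse-grained potential.

**Proposition 4.6.** *Let $\int f=1$. For small $r$, the moments of $\Psi_r(f)$ are those of a unique probability measure. There is $s_0>0$ such that, for $|s|\le s_0$,*
$$
\ln\big\langle e^{s\Psi_r(f)}\big\rangle=\ln\frac1r\int\big(e^{su}-1-su\big)\,\mathcal L(du)+\mathrm O(1)\qquad(r\to0),
$$
*where $\mathcal L$ is the Lévy measure*
$$
\mathcal L=\sum_{l\ge0}(2l+1)\int_0^\infty\frac{d\nu}{2\pi}\sum_{N\ge1}\frac{e^{-2\pi N\nu}}N\,\delta_{-Nm^2b_l(\nu)/4\pi}
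$$
*on the negative half-line. Moreover $\Psi_r(f)/\sqrt{c_2\ln(1/r)}$ converges in law to a standard Gaussian. Its skewness is asymptotic to $c_3\,c_2^{-3/2}(\ln(1/r))^{-1/2}$, which is negative.*

*Proof.* For a single real spacetime test function, the moments are expectation values of the powers of a symmetric operator, so they form a positive definite sequence. This property survives the equal-time limit. Hamburger's theorem then provides a measure.

By Theorem 4.4, the $n$-th cumulant differs from $c_n\ln(1/r)$ by at most $C^nn!$, and $|c_n|\le C^nn!$ by (4.7). The cumulant series therefore converges on a disc independent of $r$, which makes the measure unique. Summing the series and using $c_n=\int u^n\mathcal L(du)$ gives the formula.

The normalized cumulants of order $n\ge3$ are $\mathrm O((\ln(1/r))^{1-n/2})$, which gives the Gaussian limit. Finally $c_3<0$, because $b_l(\nu)\ge0$ for $\nu>0$ and $b_0\not\equiv0$. ∎

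## 5. Conclusions

The scale invariance found by Pinamonti and Siemssen does not depend on their truncation or on a small mass. On inflationary backgrounds the full vacuum spectrum tends to $C_*/k^3$, and on de Sitter spacetime it never exceeds this value. Excited states can destroy the early-time limit. At short distances, however, all quasi-free Hadamard states on all flat FLRW backgrounds share the same statistics at every order.

Each logarithmic interval of scales adds $c_n$ to the $n$-th cumulant, so the Harrison–Zel'dovich amplitude is the first member of an explicit sequence. The connected functions stay finite unless all points coincide. In particular they contain no term $\ln|x_1-x_2|\ln|x_1-x_3|$, as non-Gaussianity of local type would produce.

These results concern the model of [1] and inherit its restrictions. The potential $\Psi$ is not gauge invariant, only the trace of the Einstein equation is used, and the response of the matter to $\Psi$ is neglected. The scale invariance proved here holds inside the Hubble radius. Finally, Proposition 4.6 gives a law for each smearing separately; we do not claim that these laws arise from a single positive measure on field configurations.
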